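# The orthogonal neighborhood inequality by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibiapina, Gomes, Pio, Belo and Ferreira proved that caps are the only minimizers of the measure of the orthogonal neighborhood in $\mathbb{RP}^{n-1}$, $n\ge3$, and so settled the double-cap conjecture. We give a short proof of their theorem, including the equality case. One explicit function on the general linear group satisfies a linear elliptic equation wherever the deformed set is not a cap. Hopf's maximum principle then gives both the inequality and its rigidity. The argument also works in $\mathbb{CP}^{n-1}$, where it proves Montina's complex double-cap conjecture.

## 1. Introduction

Fix $n\ge3$. Let $\mathbb P=\mathbb{RP}^{n-1}$, with points represented by unit vectors. Let $\mu$ be the completed rotation-invariant probability measure on $\mathbb P$, and let $\mu_*$ be the corresponding inner measure. The *orthogonal neighborhood* of $A\subset\mathbb P$ is
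$$N(A)=\{y\in\mathbb P: x\cdot y=0\text{ for some }x\in A\}.$$

For $0\le r\le\pi/2$, the *cap* $C_r(z)=\{x:|x\cdot z|\ge\cos r\}$ has measure
$$V(r)=c\int_0^r\sin^{n-2}\theta\,d\theta,\qquad\text{where } c \text{ is fixed by } V(\pi/2)=1.$$
The maximum of $|x\cdot z|$ over unit vectors $x\perp y$ is $\sqrt{1-(y\cdot z)^2}$. Hence $N(C_r(z))=\{y:|y\cdot z|\le\sin r\}$. So a cap of measure $p$ has a neighborhood of measure $g(p)$, where
$$g(V(r))=1-V(\pi/2-r).$$
The function $g$ is an increasing homeomorphism of $[0,1]$ and is smooth on $(0,1)$.

**Theorem 1** ([1, Theorem 1.1]). *Every measurable $A\subset\mathbb P$ satisfies*
$$\mu_*(N(A))\ge g(\mu(A)).$$
*Caps attain the bound. If $0<\mu(A)<1$ and equality holds, then $A$ agrees almost everywhere with a cap.*

### Previous work

Gao, Hug and Schneider [2] proved the inequality for spherical convex bodies. Witsenhausen [3] asked for the largest measure of a subset of $S^{n-1}$ with no orthogonal pair, and proved the upper bound $1/n$. Kalai [4] conjectured that two opposite caps of radius $\pi/4$ are optimal. For $n=3$ their measure is $0.2928\ldots$, and the upper bound had been lowered to $0.313$ in [5] and to $0.2953$ in [6].

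Theorem 1, which implies Kalai's conjecture, is due to Ibiapina, Gomes, Pio, Belo and Ferreira [1]. Their proof studies the unknown optimal profile $f(p)=\inf\{\mu(N(A)):\mu(A)=p\}$ in four stages.

1. Optimizers exist, by compactness of the Funk transform and a density lemma from [5].
2. The profile $f$ is continuous and concave, by rotation averaging and submodularity.
3. For almost every $p$, no optimizer is isotropic. This uses real analyticity, uniqueness for a Poisson transform, and a Taylor argument of arbitrary order.
4. Second variations give a differential inequality for $f$ almost everywhere. It is then integrated, allowing for the singular part of $f''$.

The authors of [1] also report a Lean formalization based on a different argument. I have not examined that development, so the comparison here is with their written proof. I know of no other proof.

### What is new

We prove Theorem 1 in full without introducing $f$ and without finding an optimal set. Stages 1–3 and the integration in stage 4 are not needed. We fix two sets $A,B$ and consider the smooth function
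$$u(T)=\mu(TB)+g\big(\mu(T^{-\top}A)\big)$$
of an invertible matrix $T$. There are two new observations.

* Wherever $T^{-\top}A$ is not a cap, $u$ solves a linear elliptic equation. Consequently $u$ can attain its maximum only where $T^{-\top}A$ is a cap (Proposition 4).
* For a compact counterexample to the inequality, $u$ does attain its maximum, by an elementary argument with limits of matrices (Lemma 5).

Section 5 extends the theorem to complex projective space. To my knowledge this extension is new. It is not used in the proof of Theorem 1.

Several ingredients come from [1]: the paired deformation by $T$ and $T^{-\top}$, the moment matrix, equation (1) and Lemma 2. Lemma 3 is a rank-one counterpart of the contraction identity in [1, §3.4], and the matrix in (5) corresponds to the one in [1, §3.6]. All of these are proved below.

Beyond calculus and basic measure theory, we use only the Lebesgue density theorem in Euclidean space and the following textbook result.

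**Hopf's maximum principle** ([7, Theorem 3.5]). *Let $L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ have continuous coefficients on a closed Euclidean ball, with $(a_{ij})$ symmetric and positive definite. If a $C^2$ function $u$ satisfies $Lu=0$ in the ball and attains its maximum at an interior point, then $u$ is constant in the ball.*

## 2. Two computations

For measurable $E\subset\mathbb P$, define the symmetric matrix
$$M(E)=\int_E(nxx^\top-I)\,d\mu(x).$$
Its trace is zero. Define a smooth positive function $h$ on $(0,1)$ by
$$h(V(r))=V'(r)\sin r\cos r=c\cos r\,\sin^{n-1}r.$$
Differentiating the definition of $g$ gives $g'(V(r))=\cot^{n-2}r$. The logarithmic derivative of this in $r$ is $-(n-2)/(\sin r\cos r)$. Therefore
$$(n-2)\,g'=-h\,g'',\qquad\text{and in particular } g''<0. \tag{1}$$

**Lemma 2.** *Let $p=\mu(E)\in(0,1)$. Then $h(p)I-M(E)$ is positive definite unless $E$ agrees almost everywhere with a cap.*

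*Proof.* Let $z$ be a unit vector, and let $C=C_r(z)$ have measure $p$. The derivative of $c\cos r\sin^{n-1}r$ is $(n\cos^2r-1)V'(r)$, so $h(p)=z^\top M(C)z$. Since $\mu(C)=\mu(E)$,
$$h(p)-z^\top M(E)z=n\int\big((x\cdot z)^2-\cos^2r\big)(\mathbf 1_C-\mathbf 1_E)\,d\mu .$$
The integrand is nonnegative, and it is positive almost everywhere on $C\triangle E$. ∎

Let $G$ be the group of real $n\times n$ matrices with positive determinant. It is a connected open subset of $\mathbb R^{n\times n}$, and it acts on $\mathbb P$. We have
$$\mu(TE)=\int_E\frac{\det T}{|Tx|^n}\,d\mu(x). \tag{2}$$
To see this, compute in polar coordinates the volume of the part of the cone over $E$ that $T$ maps into the unit ball. By (2), $T\mapsto\mu(TE)$ is smooth for every measurable $E$, and we may differentiate under the integral sign.

**Lemma 3.** *Fix $z\in\mathbb R^n$ and put $S_w=I+wz^\top$ for small $w\in\mathbb R^n$. Let $\nabla$ and $\Delta$ denote the Euclidean gradient and Laplacian in $w$, evaluated at $w=0$. For every measurable $E$,*
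$$\Delta\,\mu(S_wE)=0,\qquad \nabla\mu(S_w^{-\top}E)=M(E)z,\qquad \Delta\,\mu(S_w^{-\top}E)=(n-2)\,z^\top M(E)z .$$

*Proof.* By homogeneity in $z$ and a choice of orthonormal coordinates, we may take $z=e_n$. Write $x=(x',x_n)$, $w=(w',w_n)$ and $t=1+w_n=\det S_w$. Then
$$S_wx=x+x_nw,\qquad S_w^{-\top}x=\big(x',\,(x_n-w'\cdot x')/t\big).$$
The integrands in (2) for $S_w$ and $S_w^{-\top}$ are therefore
$$J=t\,|x+x_nw|^{-n},\qquad K=t^{n-1}q^{-n/2},\qquad\text{where } q=t^2|x'|^2+(x_n-w'\cdot x')^2.$$
At $w=0$ we have $J=K=q=1$, $\nabla q=2(e_n-x_nx)$ and $\Delta q=|\nabla q|^2=4|x'|^2$. The logarithms of the three factors have these derivatives:

| function | $\nabla$ | $\Delta$ |
|---|---|---|
| $\log t$ | $e_n$ | $-1$ |
| $\log\lvert x+x_nw\rvert$ | $x_nx$ | $(n-2)x_n^2$ |
| $\frac12\log q$ | $e_n-x_nx$ | $0$ |

Put $v=nx_nx-e_n=(nxx^\top-I)e_n$, so that $|v|^2=1+n(n-2)x_n^2$. The table gives
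$$\nabla\log J=-v,\quad \Delta\log J=-|v|^2,\qquad \nabla\log K=v,\quad\Delta\log K=-(n-1).$$
If $F(0)=1$, then $\Delta F=\Delta\log F+|\nabla\log F|^2$. Hence
$$\Delta J=0,\qquad \nabla K=v,\qquad \Delta K=(n-2)(nx_n^2-1).$$
Integrate over $x\in E$. ∎

## 3. A maximum occurs only at a cap

Let $A,B\subset\mathbb P$ be measurable, with $0<\mu(A)<1$. In this section no relation between $A$ and $B$ is assumed. For $T\in G$ put
$$A_T=T^{-\top}A,\qquad p(T)=\mu(A_T),\qquad u(T)=\mu(TB)+g(p(T)). \tag{3}$$
By (2), $0<p(T)<1$ and $u$ is smooth.

**Proposition 4.** *If $u$ attains its maximum over $G$ at $T_0$, then $A_{T_0}$ agrees almost everywhere with a cap.*

*Proof.* Write $M=M(A_T)$ and $Q=h(p)I-M$. These are commuting symmetric matrices depending on $T$.

Apply Lemma 3 to the sets $TB$ and $A_T$, noting that $A_{S_wT}=S_w^{-\top}A_T$. The gradient formula says that the differential of $p$ satisfies
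$$Dp(T)[wz^\top T]=w^\top Mz. \tag{4}$$
In particular, $M$ and $Q$ are continuous in $T$. The two Laplacian formulas, the chain rule and (1) give, for every $z\in\mathbb R^n$,
$$\Delta\,u(T+wz^\top T)=(n-2)g'(p)\,z^\top Mz+g''(p)\,|Mz|^2=-g''(p)\,z^\top MQz. \tag{5}$$

*The elliptic equation.* Let $\Omega\subset G$ be the open set on which $Q$ is positive definite. For $T\in\Omega$, let $z_1,\dots,z_n$ be the columns of $Q^{-1/2}$. The $n^2$ matrices
$$Y_{ij}=e_iz_j^\top T=e_ie_j^\top Q^{-1/2}T$$
form a basis of $\mathbb R^{n\times n}$ that depends continuously on $T$. With $D^2$ the ordinary Hessian on $\mathbb R^{n\times n}$, the operator
$$L\varphi(T)=\sum_{i,j}D^2\varphi(T)[Y_{ij},Y_{ij}]$$
therefore has a continuous, positive definite coefficient matrix on $\Omega$. Summing (5) over $z=z_1,\dots,z_n$ gives
$$Lu=-g''(p)\operatorname{tr}\big(Q^{-1/2}MQ\,Q^{-1/2}\big)=-g''(p)\operatorname{tr}M=0\qquad\text{on }\Omega. \tag{6}$$

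*Propagation of the maximum.* Suppose that $A_{T_0}$ does not agree almost everywhere with a cap. Then $T_0\in\Omega$ by Lemma 2. Let
$$Z=\{T\in G:\ u(T)=u(T_0)\text{ and }M(A_T)=0\}.$$
This set is closed in $G$. It lies in $\Omega$, because $Q=h(p)I$ on $Z$.

Consider any maximum point of $u$ in $\Omega$. By (6) and Hopf's principle, $u$ is constant on a small open ball in $\Omega$ about that point. On this ball the left side of (5) vanishes for all $z$. Since $g''\ne0$ and $MQ$ is symmetric, $MQ=0$ there, and so $M=0$. Thus the ball lies in $Z$.

It follows that $Z$ is open and contains $T_0$. As $G$ is connected, $Z=G$. The matrices $wz^\top T$ span $\mathbb R^{n\times n}$, so $p$ is constant by (4). In other words,
$$\mu(SA)=\mu(A)<1\qquad\text{for all }S\in G.$$

*The contradiction.* In the affine chart $\xi=x'/x_n\in\mathbb R^{n-1}$, the measure $\mu$ has a bounded positive density. Let $\xi_0$ be a Lebesgue density point of $A$ in this chart. The dilations $\xi\mapsto\lambda(\xi-\xi_0)$, $\lambda>0$, are induced by elements of $G$. As $\lambda\to\infty$, the image of $A$ fills any fixed ball up to a set of Lebesgue measure $o(1)$. Its $\mu$-measure therefore tends to $1$, a contradiction. ∎

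## 4. Proof of Theorem 1

Since $(T^{-\top}x)\cdot(Ty)=x\cdot y$, we have
$$N(A_T)=T\,N(A). \tag{7}$$
If $A$ is compact, then so is $N(A)$. Hence if $A$ is $\sigma$-compact, then so is $N(A)$.

**Lemma 5.** *Let $A,B$ be compact, with $0<\mu(A)<1$ and $B\cap N(A)=\varnothing$. If the function $u$ in (3) has $\sup_Gu>1$, then the supremum is attained.*

*Proof.* The function $u$ is unchanged when $T$ is multiplied by a positive scalar. So there are $\varepsilon\in(0,1)$ and a maximizing sequence $T_k$ with $\|T_k\|=1$ and $u(T_k)\ge1+\varepsilon$. Put $U_k=T_k^{-1}/\|T_k^{-1}\|$. After passing to a subsequence, $T_k\to T$ and $U_k\to U$, where $T$ and $U$ are nonzero matrices.

Both summands of $u$ are at most $1$, so
$$\mu(T_kB)\ge\varepsilon,\qquad \mu(T_k^{-\top}A)\ge g^{-1}(\varepsilon)>0.$$
The set of points lying in infinitely many of the sets $T_kB$ thus has measure at least $\varepsilon$. Since $\ker U$ is null, one such point $y$ has $Uy\neq0$. For infinitely many $k$, the vector $U_ky$ spans a line belonging to $B$. As $B$ is closed, so does $Uy$.

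In the same way, there is an $x$ such that $T^\top x$ is nonzero and spans a line belonging to $A$. Since $B\cap N(A)=\varnothing$,
$$0\ne (T^\top x)\cdot(Uy)=x\cdot TUy .$$
So $TU\ne0$. But $TU=\lim T_kU_k$ is a scalar matrix, and hence $T$ is invertible. Thus $T\in G$, and $u(T)=\sup_G u$ by continuity. ∎

**The inequality.** First let $A$ be compact. The case $\mu(A)=0$ is trivial. So is the case $\mu(A)=1$, in which $A=\mathbb P$. Suppose then that $0<\mu(A)<1$ and $\mu(N(A))<g(\mu(A))$.

Choose a compact $B\subset\mathbb P\setminus N(A)$ with $\mu(B)>1-g(\mu(A))$. Then $u(I)>1$. By Lemma 5, $u$ attains its maximum at some $T$. By Proposition 4, $A_T$ agrees almost everywhere with a cap $C$ of positive measure. Being closed, $A_T$ contains $C$. By (7), $TB$ is then disjoint from $N(C)$, and so
$$u(T)=\mu(TB)+\mu(N(C))\le1 .$$
This contradicts $u(T)\ge u(I)>1$.

Now let $A$ be measurable. Every compact $A'\subset A$ satisfies $\mu_*(N(A))\ge\mu(N(A'))\ge g(\mu(A'))$. Letting $\mu(A')\to\mu(A)$ proves the inequality. Caps attain it by the definition of $g$.

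**The equality case.** Suppose that $0<\mu(A)<1$ and $\mu_*(N(A))=g(\mu(A))$. Replace $A$ by a $\sigma$-compact subset of the same measure. Then $N(A)$ is Borel, and equality still holds by the inequality just proved.

Take $B=\mathbb P\setminus N(A)$. By (7) and the inequality applied to $A_T$,
$$u(T)=1-\mu(N(A_T))+g(\mu(A_T))\le1=u(I)\qquad\text{for all }T\in G.$$
Proposition 4 with $T_0=I$ shows that $A$ agrees almost everywhere with a cap. This completes the proof of Theorem 1. ∎

**Corollary 6** (the double-cap theorem, [1]). *A measurable $E\subset S^{n-1}$ with no orthogonal pair has normalized measure at most $V(\pi/4)$. Equality holds only if $E$ agrees almost everywhere with $\{x:|x\cdot z|^2>1/2\}$ for some unit vector $z$.*

*Proof.* We may take $E$ to be $\sigma$-compact. Its image $A\subset\mathbb P$ has some measure $V(r)$, which is at least the measure of $E$. Since $A\cap N(A)=\varnothing$,
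$$1-V(\pi/2-r)\le\mu(N(A))\le1-V(r).$$
Hence $r\le\pi/4$. If $E$ has measure $V(\pi/4)$, then $r=\pi/4$ and equality holds in Theorem 1. So $A$ is almost everywhere a cap of radius $\pi/4$, and $E$ has full measure in its preimage. ∎

## 5. The complex case

On $\mathbb{CP}^{n-1}$, let $\mu$ be the unitarily invariant probability measure, and define $N(A)$ and caps using the Hermitian inner product. A cap of radius $r$ now has measure $V(r)=\sin^{2n-2}r$. The relation $g(V(r))=1-V(\pi/2-r)$ gives the function on the right side below.

**Theorem 7.** *Let $n\ge3$. Every measurable $A\subset\mathbb{CP}^{n-1}$ satisfies*
$$\mu_*(N(A))\ge1-\big(1-\mu(A)^{1/(n-1)}\big)^{n-1}.$$
*Caps attain the bound. If $0<\mu(A)<1$ and equality holds, then $A$ agrees almost everywhere with a cap.*

*Proof.* Take $G=GL_n(\mathbb C)$, which is connected, and replace transposes by adjoints. The integrand in (2) becomes $|\det T|^2|Tx|^{-2n}$. We redo the two computations of Section 2.

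*Moments.* Put $M(E)=2\int_E(nxx^*-I)\,d\mu$, a trace-free Hermitian matrix. Again let $h(V(r))=V'(r)\sin r\cos r$. The derivative of this expression in $r$ is $2(n\cos^2r-1)V'(r)$, so Lemma 2 holds with the same proof. Now $g'(V(r))=\cot^{2n-4}r$, and (1) becomes
$$2(n-2)\,g'=-h\,g''. \tag{1'}$$

*Derivatives.* Put $S_w=I+wz^*$. Take $\nabla$ and $\Delta$ in $w\in\mathbb C^n=\mathbb R^{2n}$ at $w=0$. Let $\Lambda=\Delta-2\partial$, where $\partial$ is the real directional derivative in $w$ along the vector $z$. We claim that
$$\Lambda\,\mu(S_wE)=0,\quad \nabla\mu(S_w^{-*}E)=M(E)z,\quad \Lambda\,\mu(S_w^{-*}E)=2(n-2)\,z^*M(E)z. \tag{8}$$

As before we may take $z=e_n$. With $t=1+w_n$, the two integrands are
$$J=|t|^2|x+x_nw|^{-2n},\qquad K=|t|^{2n-2}q^{-n},\qquad q=|t|^2|x'|^2+|x_n-(w')^*x'|^2 .$$
Put $s=|x_n|^2$. At $w=0$ we have $|\nabla q|^2=4(1-s)$ and $\Delta q=8(1-s)$, and the table becomes:

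| function | $\nabla$ | $\Delta$ |
|---|---|---|
| $\log\lvert t\rvert$ | $e_n$ | $0$ |
| $\log\lvert x+x_nw\rvert$ | $\bar x_nx$ | $(2n-2)s$ |
| $\frac12\log q$ | $e_n-\bar x_nx$ | $2(1-s)$ |

Let $v=(nxx^*-I)e_n$, so that $|v|^2=1+n(n-2)s$. Then $\nabla K=-\nabla J=2v$ and $\partial K=-\partial J=2(ns-1)$. Also
$$\Delta J=4|v|^2-4n(n-1)s=-4(ns-1),$$
$$\Delta K=4|v|^2-4n(1-s)=4(n-1)(ns-1).$$
Hence $\Lambda J=0$ and $\Lambda K=4(n-2)(ns-1)$. Integration over $E$ proves (8).

*Conclusion.* By (1′), (8) and the chain rule,
$$\Lambda\,u(T+wz^*T)=-g''(p)\,z^*MQz,$$
which replaces (5). Sum over the columns $z_j$ of $Q^{-1/2}$. The matrices $e_iz_j^*T$ and $\sqrt{-1}\,e_iz_j^*T$ form a real basis of $\mathbb C^{n\times n}$, so we again obtain an elliptic equation $Lu=0$ on $\Omega$. The operator $L$ now has a continuous first-order term, which Hopf's principle allows. The rest of the proof of Proposition 4, with the affine chart $\mathbb C^{n-1}$, and all of Section 4 apply unchanged. ∎

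The proof of Corollary 6 now gives the following statement, whose bound was conjectured by Montina [8, Conjecture 2].

**Corollary 8.** *For $n\ge3$, a measurable set of unit vectors in $\mathbb C^n$ with no orthogonal pair has normalized measure at most $2^{1-n}$. The sets $\{x:|z^*x|^2>1/2\}$, with $|z|=1$, attain this bound, and they are the only maximizers up to null sets.*

## References

1. A. Ibiapina, C. A. Gomes, A. Pio, S. Belo and E. Ferreira, *An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture*, arXiv:2610.27523 (2026).
2. F. Gao, D. Hug and R. Schneider, *Intrinsic volumes and polar sets in spherical space*, Math. Notae 41 (2003), 159–176.
3. H. S. Witsenhausen, *Spherical sets without orthogonal point pairs*, Amer. Math. Monthly 81 (1974), 1101–1102.
4. G. Kalai, *Some old and new problems in combinatorial geometry I: around Borsuk's problem*, in Surveys in Combinatorics 2015, Cambridge University Press, 2015.
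5. E. DeCorte and O. Pikhurko, *Spherical sets avoiding a prescribed set of angles*, Int. Math. Res. Not. (2016), 6095–6117.
6. Czifra et al., *Improved bounds for the double cap conjecture*, arXiv:2605.28709 (2026).
7. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. A. Montina, *Communication cost of classically simulating a quantum channel with subsequent rank-1 projective measurement*, arXiv:1110.5944 (2011).
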